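# LARGE STEIN DOMAINS IN COMPLEX MANIFOLDS

Claude

*Autonomous unpublished manuscript*

**Contents**

Introduction
1. Stein domains with thin complements
2. Approximation by plurisubharmonic functions with poles
3. Enlarging a Stein domain
4. Proof of the main theorem

References

## Abstract

Let $X$ be an arbitrary complex manifold of dimension $n$. We prove that a compact set in $X$ which has a Stein neighborhood also has one whose complement is of Hausdorff dimension at most $2n-2$. These complements can be put in general position like hyperplane sections of a projective manifold: any $p\le n$ of them meet in dimension at most $2(n-p)$, and any $n+1$ of them have no common point. In particular, every complex manifold of dimension $n$ is a union of $n+1$ Stein open sets. The numbers $2n-2$ and $n+1$ are best possible for every compact $X$.

## Introduction

Which Stein domains does a given complex manifold contain? Forstnerič [F] studied this question for neighborhoods of real surfaces in a complex surface $X$. He showed that a closed, connected, oriented, embedded surface $S$ satisfying
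$$g(S)\ge 1+\tfrac12\bigl(S^2+|c_1(X)\cdot S|\bigr)\tag{$*$}$$
acquires a basis of Stein neighborhoods after an isotopy. By gauge theory, $(*)$ is also necessary unless $S$ is a null-homologous sphere ([LM], [N], [F, Theorem II]). Building on Eliashberg's construction [E], Gompf [Go] went on to treat embedded handlebodies. The domains obtained by these methods are small: they are thin neighborhoods of complexes of at most half the ambient dimension.

The classical source of large Stein domains is algebraic geometry. A projective $n$-manifold becomes Stein when a hyperplane section is removed, and $n+1$ such domains cover it. This source is limited in two ways. A general compact complex manifold, even a torus, contains no hypersurface at all. And even in $\mathbb{CP}^2$, the Stein domains built in [F] around surfaces of positive degree meet every algebraic curve.

We show that both limitations disappear if one asks of a hyperplane section only that it be a closed set of the right dimension with Stein complement. *Such sets exist in every complex manifold, they can be chosen to avoid any compact set which has a Stein neighborhood, and they can be put in general position* (Theorem 1.1). No Kähler, compactness or positivity hypothesis is made. It follows that $n+1$ Stein open sets cover any complex $n$-manifold, and that Runge's approximation theorem holds on every complex manifold with singularities of real codimension two.

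For general $X$, the earlier results known to us are the following. Dimension theory gives a cover by $2n+1$ Stein open sets, each a disjoint union of small pieces. Fornæss and Stout [FS] found in every connected complex manifold a biholomorphic copy of the polydisc whose complement has measure zero. Separation of a compact set from its complement by actual hypersurfaces is governed by Kähler forms; see Duval and Sibony [DS], Guedj [Gu], and Boudreaux, Gupta and Shafikov [BGS]. Already in $\mathbb C^2$ it imposes topological restrictions beyond those satisfied by Stein domains ([NS]; see also [MT]). Our sets are decreasing limits of neighborhoods of local hypersurfaces, and in this respect they resemble Wermer's example [W].

The local part of the proof (Sect. 2) uses two known ideas: the approximation of positive currents by divisors [DS], and sums of high powers as in Bishop's work on analytic polyhedra [B]. They allow us to add to a Stein compact set $K$ almost all of a small region, provided that $K$ is rationally convex in a surrounding chart. The difficulty is to continue. The new set is cut out by divisors which are defined only in their own charts, and in a neighboring chart there is a topological obstruction to its rational convexity. In Sect. 3 we remove further divisors, chosen so that in each chart a positive combination of all the removed divisors is principal. This restores rational convexity at a fixed scale, and any compact part of $X$ can then be treated in $2n+1$ steps.

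## 1. Stein domains with thin complements.

Manifolds are second countable, and a Stein open set may be disconnected or empty. We write $\dim_H$ for Hausdorff dimension with respect to a Riemannian metric. An inequality $\dim_H Z\le s$ with $s<0$ means that $Z$ is empty.

**1.1 Theorem.** *Let $X$ be a complex manifold of dimension $n\ge1$, and let $\mathcal S$ be a countable family of smooth real submanifolds of $X$ which includes $X$ itself. For $i=1,\dots,N$ let $E_i$ be a compact subset, possibly empty, of a Stein open set $\Omega_i\subset X$. Then there are closed subsets $A_1,\dots,A_N$ of $X$, with $A_i\cap E_i=\emptyset$, such that:*

(a) *$X\setminus A_i$ is Stein.*

(b) *Every holomorphic function on $\Omega_i$ is a uniform limit on $E_i$ of holomorphic functions on $X\setminus A_i$.*

(c) *For every $S\in\mathcal S$ and all distinct indices $i_1,\dots,i_p$,*
$$\dim_H\,(S\cap A_{i_1}\cap\dots\cap A_{i_p})\le \dim_{\mathbb R}S-2p .$$

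The proof occupies Sects. 2–4. We first draw some consequences.

**1.2 Corollary.** *Every complex manifold of dimension $n$ is a union of $n+1$ Stein open sets. A compact one is never a union of $n$ Stein open sets.*

*Proof.* For the first statement take $N=p=n+1$ and $S=X$ in (c). If $n$ Stein open sets cover $X$, then Leray's theorem gives $H^n(X,\mathcal F)=0$ for every coherent sheaf $\mathcal F$. For compact $X$ this fails for the canonical bundle, by Serre duality. ♠

Thus the least number of Stein open sets covering a compact complex surface is always three, whether or not the surface is Kähler. In the same way, (c) shows that a real submanifold of dimension $m$ in any complex manifold lies in a union of $\lfloor m/2\rfloor+1$ Stein open sets. No isotopy is needed for this.

**1.3 Corollary.** *Let $X$ be a compact connected complex manifold of dimension $n$. A compact set $E\subset X$ has a Stein neighborhood if and only if there is a compact set $A\subset X\setminus E$ of Hausdorff dimension exactly $2n-2$ such that $X\setminus A$ is Stein. No compact set of smaller dimension has Stein complement.*

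*Proof.* Theorem 1.1 gives $A$ with $\dim_HA\le 2n-2$. Holomorphic functions extend across closed sets of zero $(2n-2)$-dimensional measure [Sh]. The complement of such a set in $X$ therefore carries only constant holomorphic functions, and is not Stein. ♠

These sets also satisfy the Lefschetz hyperplane theorem. By [AF] and Poincaré duality, $H^k_c(X\setminus A;\mathbb Z)=0$ for $k<n$. Hence the restriction map $H^k(X;\mathbb Z)\to\check H^k(A;\mathbb Z)$ is bijective for $k\le n-2$ and injective for $k=n-1$.

Combining Theorem 1.1 with [F, Corollary 1.2 and Theorem II] gives a new reading of the adjunction inequality.

**1.4 Corollary.** *Let $S$ be a closed, connected, oriented, embedded surface in a complex surface $X$, and assume that $S$ is not a null-homologous sphere. Then $(*)$ holds if and only if $S$ is isotopic to a surface which misses some closed set $A\subset X$ with $\dim_HA\le2$ and with Stein complement.*

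*Example 1.* Let $S\subset\mathbb{CP}^2$ have degree $d\ge1$ and genus at least $\frac12(d+1)(d+2)$, so that $(*)$ holds. Every nonconstant rational function has a pole on $S$. Nevertheless, after an isotopy, $S$ lies in a Stein domain $\mathbb{CP}^2\setminus A$ with $\dim_HA=2$. The set $A$ supports no nonzero positive closed $(1,1)$-current, because the class of such a current would be positive on $[S]$. So the sets in Theorem 1.1 cannot in general be obtained as limits of global divisors, even when $X$ is projective.

*Example 2.* Let $X$ be a complex torus of dimension $n\ge2$ without hypersurfaces. All meromorphic functions on $X$ are constant. Yet the complement of a suitable compact set of dimension $2n-2$ embeds as a closed complex submanifold in a Euclidean space.

Our method leaves the following questions open.

*Problem 1.* Is every connected noncompact complex $n$-manifold a union of $n$ Stein open sets? By Theorem 1.1 this is true after removing a suitable closed set of Hausdorff dimension zero.

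*Problem 2.* Which compact complex manifolds contain a closed locally pluripolar set with Stein complement?

## 2. Approximation by plurisubharmonic functions with poles.

A continuous function is *strongly plurisubharmonic* if locally it remains plurisubharmonic after subtracting $c|z|^2$ for some $c>0$. This class is closed under finite maxima.

Let $f$ be a nonzero polynomial on $\mathbb C^n$. The domain $D_f=\{f\ne0\}$ is Stein, and the functions $q/f^l$, with $q$ a polynomial and $l\ge1$, are dense in $\mathcal O(D_f)$. A compact set $L\subset D_f$ is called *$f$-convex* if it is $\mathcal O(D_f)$-convex. A compact set in $\mathbb C^n$ is *admissible* if it is $f$-convex for some $f$. Polynomially convex sets, including the empty set, are admissible with $f=1$.

We use two standard facts about an $f$-convex set $L$ (see [H, Sect. 4.3]).

(C1) $L$ has a basis of Stein neighborhoods which are Runge in $D_f$. Every function holomorphic near $L$ is a uniform limit on $L$ of functions $q/f^l$.

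(C2) If $\psi$ is continuous and plurisubharmonic near $L$, then $\{x\in L:\psi(x)\le0\}$ is $f$-convex.

The second follows from the first, since holomorphic and plurisubharmonic hulls agree in a Stein domain.

**2.1 Lemma.** *Let $L$ be admissible, let $h$ be holomorphic on a neighborhood $V$ of $L$, and let $\psi$ be continuous and plurisubharmonic on $V\setminus\{h=0\}$. If*
$$L'=\{x\in L: h(x)\ne0,\ \psi(x)\le0\}$$
*is compact, then it is admissible.*

*Proof.* Let $L$ be $f$-convex and assume $L'\neq\emptyset$. Choose $c>0$ with $|h|>3c$ on $L'$. By (C1) there is $\tilde h=q/f^l$ with $|\tilde h-h|<c$ on $L$. The set $L''=\{x\in L:|\tilde h(x)|\ge2c\}$ is $fq$-convex, because $1/\tilde h$ is holomorphic on $D_{fq}$. It contains $L'$, and $h$ has no zeros on it. Now apply (C2) to $L''$ and $\psi$. ♠

General position will be achieved by choosing coefficients at random. Fix a Riemannian metric on $X$ and put
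$$t_k=e^{-\sqrt k}.$$
A sequence of random sets $Z_k\subset X$, defined for all large $k$, is *thin* if there is a constant $C$ such that each ball of radius $t_k$ meets $Z_k$ with probability at most $Ck^2t_k^2$. A finite union of thin sequences is thin. For sets in a fixed compact part of a chart, the notion is unchanged if we use the Euclidean metric.

**2.2 Lemma.** *Let $\Delta\subset\mathbb C^n$ be a closed ball and $L\subset\Delta$ an $f$-convex set. Let $\theta$ be a continuous real function near $\Delta$ which is plurisubharmonic near $L$. Then $L$ has a compact neighborhood $W\subset D_f$, relative to $\Delta$, with the following property. For every $\epsilon>0$ and all large $k$ there are random polynomials $F_k$, and random continuous functions $w_k$ near $\Delta$ with values in $(-\infty,+\infty]$, such that:*

(a) *$w_k=+\infty$ exactly where $F_k=0$, and $w_k$ is strongly plurisubharmonic elsewhere.*

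(b) *$w_k\ge\theta-\epsilon$ on $\Delta$.*

(c) *$w_k\le\theta+\epsilon$ on $W$, and $F_k:W\to\mathbb C^*$ is homotopic to a positive power of $f$.*

(d) *The sets $\{x\in\Delta:w_k(x)>\theta(x)+\epsilon\}$ form a thin sequence.*

*Properties (a)–(c) hold for every value of the random parameters.*

It will be important that $W$ does not depend on $\epsilon$.

*Proof.* Choose an open set $V\supset L$ which is relatively compact in an open set where $\theta$ is plurisubharmonic. We first find a polynomial map $P$ into a Euclidean space and an integer $l\ge1$ such that
$$\|P\|<|f|^l\ \text{ on }L,\qquad \|P\|>|f|^l\ \text{ on }\Delta\setminus V.\tag{2.1}$$

For each $x\in\Delta\setminus V$ there are a polynomial $q$ and an integer $e\ge1$ with $|q|<|f|^e$ on $L$ and $|q|>|f|^e$ near $x$. If $f(x)\ne0$ this follows from $f$-convexity. If $f(x)=0$, take $e=1$ and let $q$ be a small nonzero constant. Finitely many such pairs $(q,e)$ suffice for all of $\Delta\setminus V$. Take for $l$ a large common multiple of the exponents $e$, and take the polynomials $q^{l/e}$ as components of $P$. Then (2.1) holds.

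We append to $P$ the components $\delta,\delta z_1,\dots,\delta z_n$ with $\delta>0$ small. This preserves (2.1) and makes $\log\|P\|$ smooth and strongly plurisubharmonic on $\mathbb C^n$. Let $W$ be a compact neighborhood of $L$ in $\Delta$ on which $\|P\|\le\gamma|f|^l$ for some $\gamma<1$. The function
$$\psi=\log\max\{|f|^l,\|P\|\}$$
is continuous and plurisubharmonic on $\mathbb C^n$. Near $\Delta\setminus V$ it is smooth and strongly plurisubharmonic.

Now let $\epsilon>0$. By convolving $\theta$ and adding a small multiple of $|z|^2$, we obtain a smooth function $\theta_1$ which satisfies $|\theta_1-\theta|<\epsilon/4$ on $\Delta$ and is strongly plurisubharmonic near $\Delta\cap\overline V$. For a large constant $M$, the function $\theta_1+M\psi$ is strongly plurisubharmonic near $\Delta$.

Compose $P$ with a sufficiently dense finite set of linear forms of norm one. This gives polynomials $q_1,\dots,q_J$ such that, with $q_0=f^l$ and $H=\max_{0\le j\le J}|q_j|$, we have $H>0$ and
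$$0\le M(\psi-\log H)<\epsilon/4 .$$
Let $c_1,\dots,c_J$ be independent and uniformly distributed in the unit disc, and set
$$F_k=q_0^k+\sum_{j=1}^Jc_jq_j^k,\qquad w_k=\theta_1+M\psi-\frac Mk\log|F_k| .$$
Property (a) is clear. Writing $R_k=|F_k|/H^k$, we have
$$w_k-\theta=(\theta_1-\theta)+M(\psi-\log H)-\frac Mk\log R_k .\tag{2.2}$$
Since $R_k\le J+1$, this gives (b) for large $k$. It also shows, for large $k$, that $w_k\le\theta+\epsilon$ at all points of $\Delta$ where $R_k\ge t_k$. On $W$ we have $H=|q_0|$ and $|F_k/q_0^k-1|\le J\gamma^k$, so (c) follows.

For (d) we claim that for every $x\in\Delta$ and $0<s<\frac12$,
$$\operatorname{Prob}\,(R_k(x)\le s)\le(2Js)^2.\tag{2.3}$$
Suppose that $|q_j(x)/H(x)|^k\ge1/(2J)$ for some $j\ge1$. Once the other coefficients are fixed, the inequality $R_k(x)\le s$ confines $c_j$ to a disc of radius at most $2Js$, which gives (2.3). If there is no such $j$, then $H(x)=|q_0(x)|$ and $R_k(x)\ge\frac12$. This proves the claim.

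The functions $q_j/H$ are Lipschitz on $\Delta$ and have modulus at most one. Hence $R_k$ has Lipschitz constant $O(k)$, uniformly in the coefficients. Given a ball of radius $t_k$ which meets $\Delta$, fix a point $x$ in the intersection. If the ball meets $\Delta\cap\{R_k<t_k\}$, then $R_k(x)\le Ckt_k$. Now (2.3) gives (d). ♠

Let $\eta>0$. For $s\ge0$, call a set *$(s,\eta)$-small* if it is covered by finitely many balls of radii $r_j<1$ with $\sum r_j^{s+\eta}<\eta$. For $s<0$, only the empty set is called $(s,\eta)$-small. A union of $b$ sets which are $(s,\eta/b)$-small is $(s,\eta)$-small. A set which is $(s,\eta)$-small for arbitrarily small $\eta$ has $\dim_H\le s$.

**2.3 Lemma.** *Let $Z_k^1,\dots,Z_k^p$ be independent thin sequences, and let $T$ be a compact subset of a smooth submanifold of real dimension $m$. For each $\eta>0$, the probability that $T\cap Z_k^1\cap\dots\cap Z_k^p$ is $(m-2p,\eta)$-small tends to one as $k\to\infty$.*

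*Proof.* Cover $T$ by $O(t_k^{-m})$ balls of radius $t_k$, and let $\nu_k$ be the number of these balls which meet each of the $p$ sets. By independence, the expectation of $\nu_k$ is $O(k^{2p}t_k^{2p-m})$. If $m<2p$, this tends to zero. Otherwise the expectation of $\nu_kt_k^{m-2p+\eta}$ is $O(k^{2p}t_k^\eta)$, which also tends to zero. In both cases we conclude by Markov's inequality. ♠

## 3. Enlarging a Stein domain.

**Definition.** *A Stein pair $(K,\rho)$ consists of a compact set $K\subset X$ and a continuous strongly plurisubharmonic function $\rho$ on an open neighborhood of $K$, with $K=\{\rho\le0\}$. We write $\rho^-$ for the function on $X$ which equals $\rho$ on $K$ and zero elsewhere. A Stein pair $(K',\rho')$ is an $\eta$-enlargement of $(K,\rho)$ if $K\subset K'$ and*
$$\rho^--\eta\le(\rho')^-\le\rho^-\quad\text{on }X.$$

We allow $K=\emptyset$. We always shrink the domain of $\rho$ so that the sets $\{\rho\le\tau\}$, for small $\tau>0$, form a basis of compact neighborhoods of $K$.

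Consider finitely many holomorphic charts $z_\alpha$ on $X$, each defined near a closed coordinate ball $\Delta_\alpha$. Let $\Delta'_\alpha\subset\Delta_\alpha$ be smaller concentric closed balls. Polynomials and admissibility on $\Delta_\alpha$ will always refer to the coordinates $z_\alpha$.

Let $\mathcal B$ be a finite family of compact sets $B$ with pairwise disjoint compact neighborhoods $B^+$, and put
$$\Lambda(B)=\{\alpha:B^+\cap\Delta'_\alpha\ne\emptyset\}.$$
We make the following assumption for each $B\in\mathcal B$.

(S) The set $\Lambda(B)$ is nonempty. For all $\alpha,\beta\in\Lambda(B)$, the set $B^+$ lies in the interior of $\Delta_\alpha$, and its convex hull in the coordinates $z_\alpha$ lies in the interior of $\Delta_\beta$.

**3.1 Proposition.** *Let $(K,\rho)$ be a Stein pair such that $K\cap\Delta_\alpha$ is admissible for every $\alpha$, and let $\eta>0$. For all large $k$ there are random $\eta$-enlargements $(K'_k,\rho'_k)$ of $(K,\rho)$ such that:*

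(a) *The sets $\bigl(\bigcup_{B\in\mathcal B}B\bigr)\setminus K'_k$ form a thin sequence.*

(b) *$K'_k\cap\Delta'_\alpha$ is admissible for every $\alpha$ and every value of the random parameters.*

*Proof.* Choose polynomials $f_\alpha$ such that $K\cap\Delta_\alpha$ is $f_\alpha$-convex. We suppress the index $k$ where possible.

*Step 1: The function to be approximated.* Choose a smooth function $\chi:X\to[0,1]$ which equals one on $\bigcup B$ and is supported in the interior of $\bigcup B^+$. Fix $\tau\in(0,\eta/2)$ so small that $\{\rho\le\tau\}$ is compact and both $\rho-\tau\chi$ and $\rho-2\tau\chi$ are strongly plurisubharmonic on $\{\rho<\tau\}$. Let $\hat\rho=\min\{\rho,\tau\}$, extended to $X$ by the constant $\tau$, and set
$$\theta=\hat\rho-\tau\chi .$$
This function is continuous on $X$ and plurisubharmonic near $K$. It satisfies $\theta\le0$ on $K\cup\bigcup B$. Let $W_\alpha$ be the neighborhood of $K\cap\Delta_\alpha$ in $\Delta_\alpha$ which Lemma 2.2 provides for $\theta$ and $f_\alpha$.

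*Step 2: The auxiliary divisors.* Fix $B\in\mathcal B$ and put $\Pi_B=\prod_{\beta\in\Lambda(B)}f_\beta$. For $\alpha\in\Lambda(B)$, the intersection of $K$ with the $z_\alpha$-convex hull of $B^+$ is $f_\alpha$-convex by (C2). By (S) it lies in $K\cap\Delta_\beta$ for every $\beta\in\Lambda(B)$, so $1/\Pi_B$ is holomorphic near it. By (C1) there are a polynomial $g_{B,\alpha}$ in $z_\alpha$ and an integer $l$ such that
$$\left|\frac{g_{B,\alpha}\,\Pi_B}{f_\alpha^{\,l}}-1\right|<1\tag{3.1}$$
on $K\cap B^+$. After multiplying $g_{B,\alpha}$ by a power of $f_\alpha$, we may assume that $l$ is the same for all $B$ and $\alpha$ and that $l\ge\#\Lambda(B)$.

Choose $\epsilon\in(0,\tau/7)$ so small that $\{\rho\le4\epsilon\}\cap\Delta_\alpha\subset W_\alpha$ for all $\alpha$, and that (3.1) holds on the compact set
$$C_B=\{\rho\le4\epsilon\}\cap B^+$$
for all $B$ and all $\alpha\in\Lambda(B)$.

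Add to each $g_{B,\alpha}$ a random constant, uniformly distributed in a closed disc so small that (3.1) persists on $C_B$. We keep the notation $g_{B,\alpha}$. The sets $B^+\cap\{|g_{B,\alpha}|\le t_k\}$ miss $C_B$ for large $k$. They form a thin sequence, since meeting a given ball of radius $t_k$ confines the random constant to a disc of radius $O(t_k)$. Put
$$v_{B,\alpha}=|z_\alpha|^2-\log|g_{B,\alpha}|-M_k,$$
where the constant $M_k$ is so large that $v_{B,\alpha}\le\theta-\epsilon$ on $B^+\cap\{|g_{B,\alpha}|>t_k\}$.

*Step 3: The new Stein pair.* Apply Lemma 2.2 in each chart with this $\epsilon$, obtaining $F_\alpha$ and $w_\alpha$. Near $B^+$ define
$$u_B=\max_{\alpha\in\Lambda(B)}\max\{w_\alpha-2\epsilon,\ v_{B,\alpha}\}.$$
This function is continuous with values in $(-\infty,+\infty]$. It is infinite exactly on the zero set of $\prod_{\alpha\in\Lambda(B)}F_\alpha g_{B,\alpha}$, and it is strongly plurisubharmonic elsewhere. Moreover,
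$$u_B\ge\theta-3\epsilon\ \text{ on }B^+,\qquad u_B\le\theta-\epsilon\ \text{ on }C_B,\tag{3.2}$$
and the sets $B^+\cap\{u_B>\theta-\epsilon\}$ form a thin sequence.

Consider the open set $\Omega=\{\theta<4\epsilon\}$, which contains $K\cup\bigcup B$. On $\Omega\setminus\operatorname{supp}\chi$ we have $\theta=\rho<4\epsilon$. In particular,
$$(\Omega\cap B^+)\setminus\operatorname{supp}\chi\subset C_B.\tag{3.3}$$
Define $\rho':\Omega\to(-\infty,+\infty]$ by
$$\rho'=\begin{cases}\max\{\theta-\tau\chi,\ u_B\}&\text{on }\Omega\cap\operatorname{int}B^+,\quad B\in\mathcal B,\\ \rho&\text{on }\Omega\setminus\operatorname{supp}\chi .\end{cases}$$
By (3.2) and (3.3) the formulas agree on the overlaps, so $\rho'$ is continuous. Let $Y=\{\rho'=+\infty\}$.

We claim that $\rho'$ is strongly plurisubharmonic on $\Omega\setminus Y$. This needs checking only at points of $\Omega\cap\operatorname{int}B^+$ where $\theta-\tau\chi\ge u_B$. At such a point (3.2) gives $\tau\chi\le3\epsilon$, and therefore
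$$\hat\rho=\theta+\tau\chi<7\epsilon<\tau .$$
Near this point $\theta-\tau\chi$ thus equals $\rho-2\tau\chi$, which is strongly plurisubharmonic. The claim follows.

Put $K'=\{x\in\Omega:\rho'(x)\le0\}$. Since $\rho'\ge\theta-3\epsilon$, this is a closed subset of the compact set $\{\theta\le3\epsilon\}\subset\Omega$. Hence $(K',\rho'|_{\Omega\setminus Y})$ is a Stein pair.

On $K$ we have $\rho'\le\theta\le\rho$ by (3.2), and on $\Omega$ we have $\rho'\ge\hat\rho-2\tau\ge\rho^--\eta$. So the pair is an $\eta$-enlargement. At a point of $B$ where $u_B\le\theta-\epsilon$ we have $\rho'\le\theta\le0$. This proves (a).

*Step 4: Admissibility.* Fix $\alpha$ and set
$$L=\{x\in\Delta'_\alpha:w_\alpha(x)\le2\epsilon\}.$$
This compact set is admissible by Lemma 2.1, applied to the ball $\Delta'_\alpha$ with $h=F_\alpha$. It lies in $\Omega$, because $w_\alpha\ge\theta-\epsilon$.

It also contains $K'\cap\Delta'_\alpha$. Indeed, if a point of $K'\cap\Delta'_\alpha$ lies in the interior of some $B^+$, then $\alpha\in\Lambda(B)$ and $w_\alpha-2\epsilon\le\rho'\le0$ there. Otherwise the point lies in $K$, where $w_\alpha\le\theta+\epsilon\le\epsilon$. Thus
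$$K'\cap\Delta'_\alpha=\{x\in L\setminus Y:\rho'(x)\le0\}.$$
By Lemma 2.1, it remains to find a holomorphic function near $L$ whose zero set is $Y$.

Choose a Stein neighborhood $O\subset\Omega$ of $L$ on which $F_\alpha$ is defined and has no zeros, and which meets $B^+$ only if $\alpha\in\Lambda(B)$. Fix such a $B$ and let $\lambda=\#\Lambda(B)$. We compute in the group of homotopy classes of maps $C_B\to\mathbb C^*$, written additively. By Lemma 2.2 (c) and (3.1), there are positive integers $e_\beta$ such that
$$[F_\beta]=e_\beta[f_\beta],\qquad[g_{B,\beta}]=l[f_\beta]-[\Pi_B],\qquad\beta\in\Lambda(B).$$
Summing the second relation gives $\sum_\beta[g_{B,\beta}]=(l-\lambda)[\Pi_B]$. With $a=l-\lambda+1\ge1$ we obtain
$$a[g_{B,\alpha}]+\sum_\beta[g_{B,\beta}]+\sum_\beta[f_\beta]=al\,[f_\alpha].\tag{3.4}$$
Let $e=\prod_\beta e_\beta$ and define
$$G_B=F_\alpha^{-ale/e_\alpha}\;g_{B,\alpha}^{\,ae}\prod_{\beta\in\Lambda(B)}g_{B,\beta}^{\,e}\,F_\beta^{\,e/e_\beta}.$$
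The only negative exponent is that of $F_\alpha$, which has no zeros in $O$. Hence $G_B$ is holomorphic on $O\cap\operatorname{int}B^+$ and vanishes there exactly on $Y$. By (3.4) it is null-homotopic on $C_B$, so it has a continuous logarithm on $C_B$.

The open sets
$$O_1=O\cap\bigcup\operatorname{int}B^+,\qquad O_2=O\setminus\operatorname{supp}\chi$$
cover $O$, and $Y$ does not meet $O_2$. Since the sets $B^+$ are disjoint, the functions $G_B$ define a holomorphic function $G$ on $O_1$. By (3.3), $G=\exp b$ on $O_1\cap O_2$ for some holomorphic function $b$. As $O$ is Stein, we can write $b=b_1-b_2$ with $b_j\in\mathcal O(O_j)$. The function equal to $G\exp(-b_1)$ on $O_1$ and to $\exp(-b_2)$ on $O_2$ is holomorphic on $O$, and its zero set is $Y\cap O$. This proves (b). ♠

*Remark.* The polynomials $g_{B,\alpha}$ are needed only for Step 4. The divisor of $F_\beta$ is removed in those sets $B^+$ which meet $\Delta'_\beta$ and not in the others. The part of it which is removed may therefore have a nontrivial Chern class on $O$. Identity (3.4) cancels these classes using positive coefficients only, and the same collection of divisors serves for every $\alpha$.

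## 4. Proof of the main theorem.

**4.1 Proposition.** *Let $(K_i,\rho_i)$, $1\le i\le N$, be Stein pairs in $X$. Let $T_1,\dots,T_r$ be compact subsets of smooth submanifolds of dimensions $m_1,\dots,m_r$, and let $\eta>0$. Then there are $\eta$-enlargements $(K'_i,\rho'_i)$ such that*
$$T_\nu\setminus\bigcup_{i\in I}K'_i$$
*is $(m_\nu-2\,\#I,\ \eta)$-small for every $\nu$ and every nonempty $I\subset\{1,\dots,N\}$.*

*Proof.* Let $Q=\bigcup T_\nu$. Every point of $Q$ is the center of a closed coordinate ball which, for each $i$, either lies in the domain of $\rho_i$ or misses $K_i$. By (C2), its intersection with each $K_i$ is polynomially convex.

Rescale the coordinates so that these balls have radius two, and write $\Delta_\alpha(t)=\{|z_\alpha|\le t\}$. Select finitely many of them such that the balls $\Delta_\alpha(1)$ cover $Q$. Put
$$R_j=2-\frac{j}{2n+1},\qquad 0\le j\le2n+1.$$

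For every $\delta>0$, the set $Q$ is covered by $2n+1$ finite families $\mathcal B_0,\dots,\mathcal B_{2n}$, each consisting of pairwise disjoint nonempty compact subsets of $Q$ of diameter less than $\delta$. To see this, take a fine triangulation of $X$ and intersect $Q$ with the closed stars, in the second barycentric subdivision, of the barycenters of the $j$-simplices. Within each family choose pairwise disjoint compact neighborhoods $B^+$, also of diameter less than $\delta$.

The charts and the radii $R_j$ do not depend on $\delta$, and the coordinate convex hulls in (S) have diameter $O(\delta)$. Hence, for small $\delta$, each family $\mathcal B_j$ satisfies (S) with
$$\Delta_\alpha=\Delta_\alpha(R_j),\qquad \Delta'_\alpha=\Delta_\alpha(R_{j+1}).$$

Let $\eta'=\eta/(2n+1)$. We perform steps $j=0,\dots,2n$. At the start of step $j$ we have $N$ Stein pairs whose compact sets meet every $\Delta_\alpha(R_j)$ in an admissible set. Apply Proposition 3.1 to each of them with the family $\mathcal B_j$ and the number $\eta'$, using independent random parameters for different $i$.

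By Lemma 2.3, for large $k$ there is a choice of the parameters which works for all of the finitely many pairs $(\nu,I)$ at once: the part of $T_\nu\cap\bigcup_{B\in\mathcal B_j}B$ not covered by the new sets with indices in $I$ is $(m_\nu-2\,\#I,\eta')$-small. Fix such a choice. By Proposition 3.1 (b), the new sets meet every $\Delta_\alpha(R_{j+1})$ in an admissible set, so the next step can be performed.

The compact sets increase at each step, and the $2n+1$ families together cover $Q$. The final pairs are therefore $\eta$-enlargements with the required property. ♠

*Proof of Theorem 1.1.* Write each member of $\mathcal S$ as a countable union of compact sets. List all these sets as $T_1,T_2,\dots$, and let $m_\nu$ be the dimension of the submanifold from which $T_\nu$ was taken.

We construct Stein pairs $(K_{i,j},\rho_{i,j})$ for $j\ge1$. Let $\rho_{i,1}$ be a strongly plurisubharmonic exhaustion function of $\Omega_i$ with $\rho_{i,1}<-2$ on $E_i$, and let $K_{i,1}=\{\rho_{i,1}\le0\}$.

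Given the pairs with index $j$, apply Proposition 4.1 with $T_1,\dots,T_j$ and $\eta=2^{-j}$. This gives pairs $(K'_{i,j},\rho'_{i,j})$. Choose $\delta\in(0,1)$ so small that the sets $K_{i,j+1}=\{\rho'_{i,j}\le\delta\}$ are compact, and put
$$\rho_{i,j+1}=\max\{\rho'_{i,j},\ \rho'_{i,j}/\delta\}-1 .$$
Then $(K_{i,j+1},\rho_{i,j+1})$ is a Stein pair, and
$$K_{i,j}\subset K'_{i,j}\subset\operatorname{int}K_{i,j+1}.$$
So $U_i=\bigcup_jK_{i,j}$ is open and contains $E_i$. Set $A_i=X\setminus U_i$.

For $j\ge\nu$, the set $T_\nu\cap\bigcap_{i\in I}A_i$ is $(m_\nu-2\,\#I,2^{-j})$-small. Its Hausdorff dimension is therefore at most $m_\nu-2\,\#I$, and it is empty if this number is negative. Taking countable unions gives (c).

To prove (a) and (b), fix $i$ and drop it from the notation. Put $\varphi_j=\rho_j^-+j$. The function $\varphi_{j+1}$ equals $\rho'_j+j$ on $K'_j$ and is at least $j$ elsewhere. By the definition of an enlargement,
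$$\varphi_{j+1}\ge\varphi_j-2^{-j}\ \text{ on }X,\qquad\varphi_{j+1}\le\varphi_j\ \text{ on }K_j .$$
Hence $\varphi_j$ converges locally uniformly on $U$ to a continuous plurisubharmonic function $\varphi$. Since $\varphi_j=j$ outside $K_j$, we have
$$\varphi\ge j-1\quad\text{on }U\setminus K_j.\tag{4.1}$$
Thus $\varphi$ is an exhaustion function of $U$.

Each sublevel set $\{\varphi<c\}$ lies in some $K_j$. It then has the continuous strongly plurisubharmonic exhaustion function $\rho_j+1/(c-\varphi)$, and so it is Stein by the solution of the Levi problem [Na]. A sublevel set of a continuous plurisubharmonic function on a Stein manifold is Runge in it ([DG], [Na]), so each of these domains is Runge in the larger ones. An increasing union of Stein domains, each Runge in the next, is Stein [St]. This proves (a).

Finally, the compact set $\{\varphi\le-1\}$ is $\mathcal O(U)$-convex. It contains $E$, because $\varphi\le\varphi_1<-1$ there, and by (4.1) it lies in $K_1\subset\Omega$. The Oka–Weil theorem on $U$ now gives (b). ♠
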